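\documentclass{llncs}
\usepackage{amsmath,amssymb}
\newtheorem{observation}{Observation}
\newtheorem{new-claim}{Claim}
\newcommand{\vote}{\mathsf{vote}}
\newcommand{\slack}{\mathsf{slack}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\coNP}{\mathsf{coNP}}
\newcommand{\half}{\frac12}

\begin{document}
\title{Popular Matchings in Complete Cyclic Markets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle
\pagestyle{plain}

\begin{abstract}
Three equally large classes of agents are to be grouped into triples. The classes are arranged in a cycle, and every agent strictly ranks \emph{all} agents of the next class. A matching is \emph{popular} if no other matching defeats it in a vote among the agents. Cseh and Peters proved hardness results for incomplete lists and left the case of complete lists open. We show that with complete lists it is $\Sigma_2^p$-complete to decide whether a popular matching exists, and $\coNP$-complete to test a given matching. Both results hold for every fixed number $k\ge3$ of classes. We also prove hardness for the other three open entries in their table of results. In contrast, if one of the three classes shares a master list, then at most $n^2$ matchings are candidates for popularity.
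\end{abstract}

\section{Introduction}
Consider three classes $A,B,C$ of $n$ agents each. Every agent of $A$ has a strict ranking of $B$, every agent of $B$ has one of $C$, and every agent of $C$ has one of $A$. This is a \emph{cyclic} instance with \emph{complete lists}. A matching $M$ is a set of disjoint triples from $A\times B\times C$. The \emph{partner} $M(y)$ of an agent $y$ is the agent of the next class in its triple, and we say that $y$ \emph{holds} $M(y)$. Instances with $k\ge3$ classes are defined in the same way.

An agent compares two matchings by its partners in them, and likes being unmatched least. Let $\Delta(N,M)$ be the number of agents who prefer $N$ to $M$ minus the number who prefer $M$ to $N$.

\begin{definition}
A matching $M$ is \emph{popular} if $\Delta(N,M)\le0$ for every matching $N$. It is \emph{strongly popular} if $\Delta(N,M)<0$ for every matching $N\ne M$.
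\end{definition}

Popular matchings may fail to exist. For example, there is none if $n\ge3$ and the agents within each class have identical lists~\cite{CP22}. Cseh and Peters~\cite{CP22} showed that existence is $\NP$-hard to decide when agents may declare others unacceptable. For complete lists, they left both existence and verification open.

Hardness does not survive the completion of lists automatically, because a challenger may hand some agents very bad partners and lose only one vote for each. Take the lists
\[
\begin{array}{lll}
a_1: b_2>b_1\qquad & b_1: c_2>c_1\qquad & c_1: a_1>a_2\\
a_2: b_2>b_1 & b_2: c_1>c_2 & c_2: a_2>a_1.
\end{array}
\]
If $b_1$ is deleted from the list of $a_2$, then $\{(a_1,b_1,c_1),(a_2,b_2,c_2)\}$ is popular. With the full lists it loses to $\{(a_1,b_2,c_1),(a_2,b_1,c_2)\}$ by three votes to one. Our main result settles the problem for complete lists.

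\begin{theorem}\label{thm:main}
Fix $k\ge3$. It is $\Sigma_2^p$-complete to decide whether a cyclic instance with $k$ classes and complete lists has a popular matching.
\end{theorem}

Our reduction prescribes at most the first three entries of each list, and the remaining entries may be in any order. The method also handles verification and strong popularity.

\begin{theorem}\label{thm:verify}
Fix $k\ge3$. For cyclic instances with $k$ classes and complete lists:
\begin{enumerate}
\item[(i)] testing whether a given matching is popular is $\coNP$-complete;
\item[(ii)] testing whether a given matching is strongly popular is $\coNP$-complete;
\item[(iii)] deciding whether a strongly popular matching exists is $\coNP$-hard.
\end{enumerate}
\end{theorem}

A matching is \emph{$A\cup B$-popular} if it loses no election in which only $A$ and $B$ vote. With complete lists this can be tested in linear time~\cite{CP22}. The case of incomplete lists was open.

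\begin{theorem}\label{thm:AB}
Testing $A\cup B$-popularity is $\coNP$-complete, even if only the agents of $C$ have incomplete lists.
\end{theorem}

Together, these theorems give hardness for all five entries marked as open in \cite[Table~1]{CP22}.

\subsection{Background and related work}
Popularity goes back to G\"ardenfors~\cite{Gar75}. With two classes and strict lists, stable matchings are popular, so a popular matching always exists. For roommates instances, existence is $\NP$-complete~\cite{FKPZ19,GMSZ21}. Those reductions use incomplete lists. Cseh and Kavitha~\cite{CK21} proved that the problem stays $\NP$-complete in complete graphs of even order.

Stability with cyclic preferences has a similar history. The problem was posed in~\cite{NH91}, and Bir\'o and McDermid~\cite{BM10} proved that finding a weakly stable matching is $\NP$-hard for incomplete lists. Complete lists were settled about a decade later by Lam and Plaxton~\cite{LP19}, for all $k\ge3$. Their result does not transfer to popularity, since in three dimensions a stable matching need not be popular~\cite{CP22}.

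The work closest to ours is that of Cseh and Peters~\cite{CP22}. Besides their results on incomplete lists, they showed that no popular matching exists if $n\ge5$ and two classes have master lists. Brandt and Bullinger~\cite{BB22} proved hardness for hedonic games with coalitions of size at most three. Bullinger and Gilboa~\cite{BG24} proved $\Sigma_2^p$-completeness for additively separable and fractional hedonic games, and Gilboa~\cite{Gil26} classified strong popularity in these games. The last two results concern coalitions of unrestricted size, and it is noted in~\cite{BG24} that the exact complexity in the model of~\cite{CP22} was unresolved.

\subsection{Techniques}
The idea that we take from Cseh and Kavitha~\cite{CK21} is that of a \emph{delimiter}. When unwanted pairs cannot be deleted, one adds a gadget that turns their use into a lost election. One direction of the reduction then exhibits these lost elections. The other direction uses a dual certificate that covers all unwanted pairs at once.

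Their delimiter has an unavoidable blocking edge and appears in every list. Ours works differently and is attached in only two places. A counting argument shows that an unwanted matching either loses to a fixed reference matching or passes agents along a long route. Every such case includes a route through a delimiter, where nine agents can regroup and win by four votes to three. The route stays open to \emph{challengers}, who need not be popular themselves. This asymmetry gives us the second quantifier.

Our switch gadget adapts the variable gadget of~\cite{CK21}, whose gadgets in turn build on~\cite{FKPZ19}. Dual certificates for popularity originate in~\cite{KMN11}. We use one certificate per class, and one of the three is violated by exactly one vote. The encoding of satisfiability by two disjoint paths follows Even, Itai, and Shamir~\cite{EIS76}.

\paragraph{Organization of the paper.} Section~\ref{sec:prelims} develops two ways of counting votes, and Section~\ref{sec:inst} builds the instance. Section~\ref{sec:pop} determines which matchings can be popular. Sections~\ref{sec:assign} and~\ref{sec:conv} prove the two directions of the reduction for $k=3$. Section~\ref{sec:more} contains the remaining results.

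\section{Preliminaries}\label{sec:prelims}
Unmatched agents can always be grouped into further triples, which hurts nobody. So popular matchings are perfect, and a perfect matching needs to be compared only with perfect matchings.

Let $M$ be perfect. Let $\vote_y(y',M)$ be $+1$, $0$, or $-1$ according as $y'$ is better than, equal to, or worse than $M(y)$ for $y$. The \emph{weight} of a triple $(a,b,c)$ is $\vote_a(b,M)+\vote_b(c,M)+\vote_c(a,M)$. For perfect $N$, the total weight of its triples is $\Delta(N,M)$.

\paragraph{Prices.} Given a price $\pi(y)\in[0,1]$ for each agent, put
\[
\slack(y,y')=\pi(y')-\pi(M(y))-\vote_y(y',M).
\]
When we sum over a bijection the prices cancel, which gives the following.

\begin{observation}\label{obs:price}
If $\sigma$ is a bijection from one class to the next, then $\sum_y\vote_y(\sigma(y),M)=-\sum_y\slack(y,\sigma(y))$.
\end{observation}

\paragraph{Moves.} Fix a perfect \emph{home} matching $H$. We call its triples \emph{blocks} and write block $t$ as $(a_t,b_t,c_t)$. A \emph{wish} $y\to y'$ is a pair with $\vote_y(y',H)=+1$. In another perfect matching $N$, a block is
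\begin{itemize}
\item \emph{intact} if its three agents are together,
\item \emph{bent} if exactly two of them are together,
\item \emph{broken} otherwise.
\end{itemize}
A triple is \emph{mixed} if its agents come from three blocks. The non-mixed triples of $N$ correspond to the non-broken blocks, so $N$ has as many mixed triples as broken blocks.

Let $L$ be a class. There is an \emph{$L$-move} $t\to t'$ if putting the $L$-agent of $t$ in place of the $L$-agent of $t'$ gives a triple that contains a wish. We say that $N$ \emph{uses} the move if it contains this triple. Every wish gives two moves:
\[
\begin{array}{lll}
a_t\to b_{t'}:\quad & A\text{-move } t\to t',\quad & B\text{-move } t'\to t;\\
b_t\to c_{t'}: & B\text{-move } t\to t', & C\text{-move } t'\to t;\\
c_t\to a_{t'}: & C\text{-move } t\to t', & A\text{-move } t'\to t.
\end{array}
\]

\begin{lemma}\label{lem:moves}
Suppose there is exactly one pair of consecutive wishes $y\to y'\to y''$, and the triple $T^*$ formed by these agents is mixed. Let $N$ be perfect with $\Delta(N,H)\ge0$.
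\begin{enumerate}
\item[(1)] Either $N$ has no mixed triple, or it contains $T^*$ and at most one other mixed triple. That other triple contains exactly one wish.
\item[(2)] The moves used by $N$ form cycles and paths, each within one class. Every bent block lies on exactly one of them.
\item[(3)] Every broken block starts one path of each class, possibly of length zero. An $L$-path ends at a block whose $L$-agent is in a mixed triple, and every agent of a mixed triple arises in this way.
\end{enumerate}
\end{lemma}
\begin{proof}
Any two wishes in a triple are consecutive. So, relative to $H$, the triple $T^*$ has weight $1$ and every other triple contains at most one wish. Other mixed triples have weight $-1$ or $-3$, and non-mixed triples have weight $0$ or $-2$. This gives (1), and it shows that $N$ has no triple of weight $-2$.

Hence every bent block receives an agent through a move. It gives up its own agent of the same class, who joins a bent block or a mixed triple. The same holds for each agent of a broken block. Following these agents gives (2) and (3). \qed
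\end{proof}

\section{The instance $I$}\label{sec:inst}
Let $\Phi$ be a 3-CNF formula with variables $X_1,\dots,X_r$ and clauses $K_1,\dots,K_m$, and let $0\le\kappa\le r$. Call an assignment $\xi\in\{0,1\}^\kappa$ to $X_1,\dots,X_\kappa$ \emph{good} if no extension of it satisfies $\Phi$. Deciding whether a good assignment exists is $\Sigma_2^p$-complete~\cite{Sto76,Wra76}. For $\kappa=0$ it is $\coNP$-complete.

\medskip\noindent{\bf An overview.} The candidates for popularity will be $2^\kappa$ matchings $M_\xi$, which differ only inside $\kappa$ switches. To defeat $M_\xi$, a challenger must pass $A$-agents along one path and $B$-agents along a disjoint path. The first path chooses an extension of $\xi$, and the second chooses a true literal in each clause. Both paths end with a delimiter.

\medskip\noindent{\bf The networks.} Create a \emph{literal vertex} for each occurrence of a literal in $\Phi$. These are the only vertices shared by the following two acyclic digraphs.

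The digraph $G_A$ has vertices $s_0,\dots,s_r$. For each $i$ and each $\beta\in\{0,1\}$, it has a path called \emph{row} $(i,\beta)$. This path starts at $s_{i-1}$, visits all literal vertices that are made false by $X_i=\beta$, and ends at a new vertex $w_{i,\beta}$. For $i>\kappa$, add the edges $(w_{i,0},s_i)$ and $(w_{i,1},s_i)$. For $i\le\kappa$, a switch will take their place. Finally, add new vertices $q_A,\ell_A$ and edges $e_A=(s_r,q_A)$, $f_A=(q_A,\ell_A)$.

The digraph $G_B$ has vertices $h_0,\dots,h_m$ and edges $(h_{j-1},u)$, $(u,h_j)$ for each literal vertex $u$ of $K_j$. Add new vertices $q_B,\ell_B$ and edges $e_B=(h_m,q_B)$, $f_B=(q_B,\ell_B)$. One last edge $g=(\ell_B,o)$ leads to the \emph{origin} $o$, which we do not count as a vertex.

We call the edges of these digraphs \emph{$A$-edges} and \emph{$B$-edges}, respectively.

\medskip\noindent{\bf The gadgets.} There is one block for each vertex and one for each edge. The further blocks are $o$, $z_A$, $z_B$, and $P_i,Q_i$ for $i\le\kappa$. All these blocks form the home matching $H$. We give the beginning of each list, and the unlisted agents follow in any order.

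\smallskip\noindent{\em Vertices, edges, and the origin.}
\[
\begin{array}{llll}
t\text{ a vertex, }z_A\text{, or }z_B\quad & a_t: b_t & b_t: c_t & c_t: a_t\\
A\text{-edge }e=(u,v) & a_e: b_v>b_e\quad & b_e: c_e & c_e: a_u>a_e\\
B\text{-edge }e=(u,v) & a_e: b_u>b_e & b_e: c_v>c_e\quad & c_e: a_e\\
\text{origin} & a_o: b_{s_0}>b_o & b_o: c_{h_0}>c_o & c_o: a_{\ell_A}>a_o
\end{array}
\]

\noindent{\em The delimiters.} Four of these lists get a new first entry:
\[
\begin{array}{ll}
a_{e_A}: b_{z_A}>b_{q_A}>b_{e_A}\qquad & b_{f_A}: c_{z_A}>c_{f_A}\\
b_{e_B}: c_{z_B}>c_{q_B}>c_{e_B} & c_{f_B}: a_{z_B}>a_{f_B}.
\end{array}
\]
The delimiter on $e_B,q_B,f_B,\ell_B,z_B$ is the delimiter on $e_A,q_A,f_A,\ell_A,z_A$ with the letters rotated by $a\mapsto b\mapsto c\mapsto a$.

\smallskip\noindent{\em The switches.} For $i\le\kappa$, writing $P=P_i$ and $Q=Q_i$:
\[
\begin{array}{lll}
a_P: b_{s_i}>b_P\qquad & b_P: c_Q>c_P\qquad & c_P: a_Q>a_{w_{i,0}}>a_P\\
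a_Q: b_Q & b_Q: c_Q>c_P & c_Q: a_Q>a_{w_{i,1}}>a_P.
\end{array}
\]
In \emph{state 0} both blocks are intact. In \emph{state 1} they are replaced by $(a_P,b_P,c_Q)$ and $(a_Q,b_Q,c_P)$.

The \emph{canonical} matching $M_\xi$ has switch $i$ in state $\xi_i$ and all other blocks intact. Thus $H$ is canonical. Let $c_i^*$ be the holder of $a_{P_i}$ in $M_\xi$. Then $a_{P_i}$ prefers $b_{s_i}$ to its partner, and $c^*_i$ prefers $a_{w_{i,\xi_i}}$ to its partner. So the triple $(a_{P_i},b_{P_i},c_i^*)$ acts like an $A$-edge from $w_{i,\xi_i}$ to $s_i$.

\section{Popular matchings in $I$}\label{sec:pop}
In this section we show that only canonical matchings can be popular.

The agents who have a wish lie in edge blocks, in the blocks $P_i$, or in $o$. Among them, only $c_o$ is wished for. So Lemma~\ref{lem:moves} applies with
\[
T^*=(a_{\ell_A},b_g,c_o).
\]
We list all moves. The \emph{main} moves are:
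\begin{itemize}
\item[$A$:] $u\to e\to v$ for each $A$-edge $e=(u,v)$; \ $w_{i,0}\to P_i\to s_i$; \ $\ell_A\to o\to s_0$.
\item[$B$:] $u\to e\to v$ for each $B$-edge $e=(u,v)$; \ $o\to h_0$.
\item[$C$:] $P_i\to Q_i\to P_i$.
\end{itemize}
The \emph{side} moves are:
\begin{itemize}
\item[$A$:] $e\to u$ for each $B$-edge $e=(u,v)$; \ $z_B\to f_B$; \ $Q_i\to P_i$; \ $e_A\to z_A$.
\item[$B$:] $v\to e$ for each $A$-edge $e=(u,v)$; \ $f_A\to z_A\to e_A$; \ $s_i\to P_i\to Q_i$; \ $e_B\to z_B$; \ $s_0\to o$.
\item[$C$:] $e\to u$ for each $A$-edge $e=(u,v)$; \ $v\to e$ for each $B$-edge $e=(u,v)$; \ $z_A\to f_A$; \ $f_B\to z_B\to e_B$; \ $P_i\to w_{i,0}$; \ $h_0\to o\to\ell_A$.
\end{itemize}

\begin{lemma}\label{lem:side}
No side move lies on a cycle of moves of its class.
\end{lemma}
\begin{proof}
No $A$-move enters $z_B$, $Q_i$, or a $B$-edge other than $f_B$. The only one entering $f_B$ comes from $z_B$, and none leaves $z_A$. This covers all side $A$-moves.

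No $B$-move enters $s_0$. Every other side $B$-move leads, with no choice, to an $A$-edge other than $f_A$, to some $Q_i$, or to $z_B$. No $B$-move leaves these blocks.

Each side $C$-move goes forward in the following order: $z_A$, the $A$-edges, the switches, $h_0$, $o$, the other vertices, the $B$-edges other than $e_B$, $z_B$, $e_B$. The main $C$-moves stay within a switch. \qed
\end{proof}

The next lemma is the reason for having delimiters.

\begin{lemma}\label{lem:delim}
Let $N$ be perfect with $\Delta(N,H)\ge0$, and let $L\in\{A,B\}$. If $N$ uses the $L$-moves $e_L\to q_L\to f_L$ and $z_L$ is not broken, then $N$ is not popular.
\end{lemma}
\begin{proof}
By the rotational symmetry we may take $L=A$, and we drop this subscript. Only two moves enter $z$: the $A$-move from $e$ and the $B$-move from $f$. Neither is used, since $a_e$ is with $b_q$ and $b_f$ is with $c_f$. So $z$ is intact, and $N$ contains
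\[
(a_e,b_q,c_q),\quad(a_q,b_f,c_f),\quad(a_z,b_z,c_z).
\]
Replace these triples by
\[
(a_q,b_q,c_q),\quad(a_e,b_z,c_f),\quad(a_z,b_f,c_z).
\]
The four agents $a_q,c_q,a_e,b_f$ gain, and $b_q,c_z$ keep their partners. Only three agents remain, so the new matching defeats $N$. \qed
\end{proof}

\begin{lemma}\label{lem:canon}
Every popular matching in $I$ is canonical.
\end{lemma}
\begin{proof}
Let $N$ be popular. Then $\Delta(N,H)\ge0$, so Lemma~\ref{lem:moves} leaves two cases.

\smallskip\noindent{\em Case 1: $N$ has no mixed triple.} Then no block is broken, and the used moves form cycles. By Lemma~\ref{lem:side}, these consist of main moves. A cycle of class $L\in\{A,B\}$ must pass through $o$, because the networks are acyclic. It then contains $e_L\to q_L\to f_L$, which Lemma~\ref{lem:delim} forbids. So all cycles have the form $P_i\to Q_i\to P_i$, and $N$ is canonical.

\smallskip\noindent{\em Case 2: $T^*\in N$.} At most two blocks are broken. The $C$-path that delivers $c_o$ to $T^*$ starts at a broken block. The only $C$-move into $o$ comes from $h_0$, and none enters $h_0$. So $o$ or $h_0$ is broken. Hence one of the disjoint sets
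\[
D_A=\{q_A,f_A,\ell_A,z_A\},\qquad D_B=\{q_B,f_B,\ell_B,g,z_B\}
\]
contains no broken block. Call it $D_L$.

Trace back the $L$-path that ends at $\ell_A$ (if $L=A$) or at $g$ (if $L=B$). It cannot start in $D_L$, and each block of $D_L\setminus\{z_L\}$ is entered by just one $L$-move. So the path contains $e_L\to q_L\to f_L$. This contradicts Lemma~\ref{lem:delim}. \qed
\end{proof}

\section{From a popular matching to a good assignment}\label{sec:assign}

\begin{lemma}\label{lem:sat}
If some extension of $\xi$ satisfies $\Phi$, then $M_\xi$ is not popular.
\end{lemma}
\begin{proof}
Let $\beta$ be such an extension. Take the path from $s_0$ to $\ell_A$ through the rows $(i,\beta_i)$. For $i\le\kappa$, it goes from $w_{i,\xi_i}$ to $s_i$ through the triple $(a_{P_i},b_{P_i},c_i^*)$. Also take a path from $h_0$ to $g$ through one true literal of each clause. The first path visits only false literals, so the two paths are disjoint. Regard each as a sequence of triples of $M_\xi$, and put $o$ in front of both.

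Along the first sequence, move each $A$-agent to the next triple. Along the second, do the same with the $B$-agents. In every triple so formed, one agent gains, one keeps its partner, and one loses. The three agents left over are $a_{\ell_A},b_g,c_o$. They form $T^*$, which has weight $1$. The resulting matching $N$ has $\Delta(N,M_\xi)=1$. \qed
\end{proof}

Lemmas~\ref{lem:canon} and~\ref{lem:sat} give the first direction.

\begin{theorem}\label{thm:forward}
If $I$ has a popular matching, then there is a good assignment.
\end{theorem}

\section{The converse}\label{sec:conv}
Fix $\xi$ and write $M=M_\xi$. We show that any matching that defeats $M$ yields a satisfying extension of $\xi$. We use the following prices $(\pi(a_t),\pi(b_t),\pi(c_t))$.
\[
\begin{array}{ll@{\qquad}ll}
\text{literal vertex} & (1,1,1) & A\text{-edge other than }f_A\ \ & (0,0,\half)\\[2pt]
\text{other vertex of }G_A & (1,1,\half) & B\text{-edge other than }f_B & (\half,0,0)\\[2pt]
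\text{other vertex of }G_B,\ z_A\ \ & (\half,1,1) & f_A,\ f_B,\ P_i & (0,0,0)\\[2pt]
z_B,\ Q_i & (1,\half,1) & o & (0,0,1)
\end{array}
\]
Compare this table with the lists. Apart from $b_o$, every agent that misses its first choice in $M$ holds an agent of price $0$, and prefers to it only agents of price $1$. For such a preferred agent the slack is $0$. For an agent $y'$ worse than $M(y)$, the slack is $1+\pi(y')-\pi(M(y))\ge0$. So the only negative slack is $\slack(b_o,c_{h_0})=-1$. By Observation~\ref{obs:price}, we get the following.

\begin{observation}\label{obs:one}
For any bijections $A\to B$, $B\to C$, and $C\to A$, the votes relative to $M_\xi$ sum to at most $1$.
\end{observation}

\subsection{The popularity of $M_\xi$}
Let $N$ be perfect with $\Delta(N,M)>0$. Then $N(b_o)=c_{h_0}$, and all other slacks in $N$ are zero. So each agent other than $b_o$ does one of three things:
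\begin{itemize}
\item it \emph{keeps} its partner;
\item it \emph{rises} from a partner of price $0$ to a better one of price $1$;
\item it \emph{drops} from a partner of price $1$ to a worse one of price $0$.
\end{itemize}
Four rules follow.
\begin{itemize}
\item[(R1)] An agent of price $\half$ has the same holder in $N$ as in $M$.
\item[(R2)] An agent of price $1$ is held in $N$ by its holder in $M$, or by an agent who prefers it to its partner in $M$.
\item[(R3)] An agent whose partner in $M$ has price $0$ keeps it or rises.
\item[(R4)] There is no triple $(a,b,c)\in N$ in which both $c$ and $a$ drop.
\end{itemize}
For (R4), such an $a$ would have $\pi(a)=0$ and $\pi(M(a))=1$. But $M(a_t)=b_t$ for all $t$, and no row of the table begins with $(0,1)$.

\begin{new-claim}\label{cl:edge}
We have $N(b_e)=c_e$ for every $A$-edge $e$, and $N(c_e)=a_e$ for every $B$-edge $e$.
\end{new-claim}
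\begin{proof}
This is (R1), except for $f_A$ and $f_B$. The prices in the two delimiters are rotations of each other, so it suffices to treat $f_A$. We drop the subscript $A$.

Suppose $N(b_f)\ne c_f$. Then $N(b_f)=c_z$ by (R3), and $(a_z,b_f,c_z)\in N$ by (R1). By (R2), $b_z$ is held by $a_e$, and therefore $b_q$ is held by $a_q$. So $q$ is intact by (R1). Now $c_f$ cannot rise, so it keeps $a_f$. Since $a_f$ is with $c_f$, it is not with $b_f$, and it rises to $b_\ell$. But $b_\ell$ is with $c_\ell$ by (R1), a contradiction. \qed
\end{proof}

\begin{new-claim}\label{cl:vertex}
For every vertex $v$, the agent $c_v$ is with $a_v$ or with $b_v$ in $N$.
\end{new-claim}
\begin{proof}
This is (R1) unless $v$ is a literal vertex. Suppose it fails for a literal vertex $v$. By (R2), $c_v$ lies in a triple $(a,b_e,c_v)$, where $e$ is the $B$-edge entering $v$. As $a\ne a_v$, the agent $c_v$ drops. Claim~\ref{cl:edge} gives $a\ne a_e$, and $\pi(b_e)=0$, so $a$ drops too. This contradicts (R4). \qed
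\end{proof}

The next claim says that a challenger cannot use the wrong entrance of a switch.

\begin{new-claim}\label{cl:switch}
If $N(a_{P_i})=b_{s_i}$ and $N(b_{s_i})=c_{s_i}$, then $N(c_i^*)=a_{w_{i,\xi_i}}$.
\end{new-claim}
\begin{proof}
Write $P=P_i$ and $Q=Q_i$. The agent $c_i^*$ has lost $a_P$, so it rises to $a_{w_{i,\xi_i}}$ or to $a_Q$. Suppose it rises to $a_Q$. Then $(a_Q,b_Q,c_i^*)\in N$ by (R1). Let $(a,b_P,c)$ be the triple of $b_P$ in $N$. Since $a\ne a_P$ and $\pi(b_P)=0$, the agent $a$ drops.

If $\xi_i=0$, then $c_i^*=c_P$. By (R2), $c_Q$ is held by $b_P$. So $c=c_Q$, and this agent drops, contrary to (R4).

If $\xi_i=1$, then $c_i^*=c_Q$. So $b_P$ drops and $\pi(c)=0$. We go through the $C$-agents of price $0$.
\begin{itemize}
\item We cannot have $c=c_{f_A}$, by Claim~\ref{cl:edge}.
\item If $c=c_e$ for a $B$-edge $e$, then $a=a_e$ by Claim~\ref{cl:edge}. But $a_e$ cannot drop.
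\item Let $c=c_{P_j}$. Then $a\ne a_{Q_j}$ by (R1). If $\xi_j=1$, then $c$ drops, contrary to (R4). If $\xi_j=0$, then $j\neq i$. By (R2), $a_{Q_j}$ is held by $c_{Q_j}$, so $Q_j$ is intact by (R1). Then $b_{P_j}$ keeps $c_{P_j}$ by (R3), although $c$ is held by $b_P$.
\end{itemize}
Each case is contradictory. \qed
\end{proof}

Call a vertex $v$ \emph{$A$-open} if $a_v$ is with neither $b_v$ nor $c_v$ in $N$. Call it \emph{$B$-open} if $b_v$ is with neither $a_v$ nor $c_v$. By Claim~\ref{cl:vertex}, no vertex is both.

\begin{theorem}\label{thm:back}
If $\xi$ is good, then $M_\xi$ is popular.
\end{theorem}
\begin{proof}
Suppose $N$ defeats $M$, as above. Since $b_o$ has left $c_o$, rule (R2) gives $N(b_g)=c_o$. The agent $a_o$ cannot hold $b_g$, by (R3). Hence $c_o$ rises, $T^*\in N$, and $\ell_A$ is $A$-open. Also $a_g$ rises, so $(a_g,b_{\ell_B},c_g)\in N$ by Claim~\ref{cl:edge}, and $\ell_B$ is $B$-open. We now walk backwards in both networks.

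Let $v\ne s_0$ be an $A$-open vertex of $G_A$. By Claim~\ref{cl:vertex}, $N$ has a triple $(a,b_v,c_v)$ with $a\ne a_v$. By (R2), $a$ prefers $b_v$ to its partner in $M$. Claim~\ref{cl:edge} shows that $a$ does not belong to a $B$-edge. Two possibilities remain.
\begin{itemize}
\item $a=a_e$ for an $A$-edge $e=(u,v)$. Then $c_e$ rises, so $(a_u,b_e,c_e)\in N$ by Claim~\ref{cl:edge}, and $u$ is $A$-open.
\item $a=a_{P_i}$ and $v=s_i$. Put $w=w_{i,\xi_i}$. By Claim~\ref{cl:switch}, $a_w$ is with $c_i^*$, while $b_w$ is with $c_w$ by (R1). So $w$ is $A$-open.
\end{itemize}
Thus for each $i$ some row $(i,\beta_i)$ consists of $A$-open vertices, and $\beta_i=\xi_i$ for $i\le\kappa$.

Let $v\ne h_0$ be a $B$-open vertex of $G_B$. By Claim~\ref{cl:vertex} and (R2), $(a_v,b_e,c_v)\in N$ for a $B$-edge $e=(u,v)$. Then $a_e$ rises, so $(a_e,b_u,c_e)\in N$, and $u$ is $B$-open. Thus every clause has a $B$-open literal vertex.

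Such a vertex is not $A$-open, so it lies on no row $(i,\beta_i)$. Its literal is therefore true under $\beta$. So $\beta$ extends $\xi$ and satisfies $\Phi$, and $\xi$ is not good. \qed
\end{proof}

The existence problem is in $\Sigma_2^p$ by its definition, and verification is in $\coNP$. So Theorems~\ref{thm:forward} and~\ref{thm:back} prove Theorem~\ref{thm:main} for $k=3$. For $\kappa=0$, we have shown that $H$ is popular if and only if $\Phi$ is unsatisfiable. This is Theorem~\ref{thm:verify}(i) for $k=3$.

\section{Further results}\label{sec:more}

\subsection{More classes}\label{sec:k}
Replace each $c\in C$ by agents $c^1,\dots,c^{k-2}$ in consecutive classes. The agent $c^1$ takes the place of $c$ in the lists of $B$, and $c^{k-2}$ inherits the list of $c$. For $j<k-2$, the first choice of $c^j$ is $c^{j+1}$. Call a perfect matching \emph{straight} if it grants all these first choices. Straight matchings correspond to perfect matchings of $I$, with the same values of $\Delta$.

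If a perfect matching $N$ is not straight, then at least two of these first choices are denied. The three classes that carry the original lists contribute at most $1$, by Observation~\ref{obs:one}. So $\Delta(N,M_\xi)\le-1$ for every $\xi$. Such an $N$ is not popular and defeats no canonical matching. This proves Theorems~\ref{thm:main} and~\ref{thm:verify}(i) for all $k$.

\subsection{Strong popularity}
We change $I$ so that a satisfying assignment produces a tie and nothing else does. Take $\kappa=0$. Delete $z_A$ and $z_B$, together with the four list entries added for them. Identify $s_0$ and $h_0$ into one vertex $s$. Add blocks $d$ and $d'$, where the agents of $d'$ rank their home partners first, and use the lists
\[
\begin{array}{lll}
a_o: b_{d'}>b_o\qquad & b_o: c_o & c_o: a_{\ell_A}>a_o\\
a_d: b_d & b_d: c_s>c_d\qquad & c_d: a_{d'}>a_d.
\end{array}
\]
Lemma~\ref{lem:moves} applies with the same $T^*$. Each edge of the networks gives the same main and side moves as before. The other moves are
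\[
A:\ \ell_A\to o\to d'\to d;\qquad B:\ d'\to o,\ \ d\to s;\qquad C:\ s\to d\to d',\ \ o\to\ell_A.
\]
No class has a cycle of moves. Indeed, no $A$-move enters a $B$-edge or leaves $d$, and no $B$-move leaves an $A$-edge or $o$. The $C$-moves go forward in the order: $A$-edges, $o$, $s$, $d$, the other vertices and $d'$, $B$-edges.

\begin{lemma}\label{lem:tie}
In this instance $H$ is popular. It is strongly popular if and only if $\Phi$ is unsatisfiable.
\end{lemma}
\begin{proof}
Let $N\ne H$ be perfect with $\Delta(N,H)\ge0$. As there are no cycles of moves, $T^*\in N$. No $C$-move enters $o$, so $o$ is broken. From $o$, the $A$-moves reach only $d'$ and $d$. So the $A$-path ending at $\ell_A$ starts at a second broken block $t$. Hence $N$ has a second mixed triple $T'$, which contains exactly one wish, and $\Delta(N,H)=0$. This shows that $H$ is popular.

No $B$-move leaves $o$, so $b_o\in T'$, and the $B$-path ending at $g$ starts at $t$. The $A$-agent of $T'$ is one of $a_o,a_{d'},a_d$. Since $b_o$ occurs in no wish, the wish in $T'$ must be $c_d\to a_{d'}$. So a $C$-path runs from $t$ to $d$, which means that $t$ is $d$, $s$, or an $A$-edge leaving $s$. No $A$-move leaves $d$, and no $B$-move leaves an $A$-edge. Therefore $t=s$.

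The paths from $s$ to $\ell_A$ and from $s$ to $g$ share only $s$, by Lemma~\ref{lem:moves}. They follow $G_A$ and $G_B$, since side moves either cannot be reached or lead to dead ends. As in Theorem~\ref{thm:back}, they give a satisfying assignment.

Conversely, let $\Phi$ be satisfiable. Move agents along two paths from $s$ as in Lemma~\ref{lem:sat}, and add the triples $T^*$, $(a_o,b_{d'},c_{d'})$, $(a_d,b_d,c_s)$, and $(a_{d'},b_o,c_d)$. Their weights are $1,0,0,-1$, so this matching ties with $H$. \qed
\end{proof}

Since $H$ is popular, no other matching is strongly popular. This proves Theorem~\ref{thm:verify}(ii) and (iii) for $k=3$. For larger $k$, give price $1$ to the agents who are wished for and price $0$ to all others. Every agent with a wish holds an agent of price $0$, so no slack is negative. In the construction of Section~\ref{sec:k}, every perfect matching that is not straight then loses to $H$, and the result carries over.

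\subsection{Elections with two voting classes}
We prove Theorem~\ref{thm:AB}, where membership in $\coNP$ is clear. Take $I$ with $\kappa=0$ and the prices of Section~\ref{sec:conv}. Let $c\in C$ accept exactly those $a$ with $\slack(c,a)=0$. Then $H$ is still a matching. In every perfect matching of this restricted instance, the votes of $C$ would sum to zero, by Observation~\ref{obs:price}.

If $\Phi$ is satisfiable, then some perfect $N$ defeats $H$ in $I$. All its $C$-agents have slack zero. So $N$ is a matching of the restricted instance, and it wins among $A\cup B$.

Conversely, let $N$ be any matching of the restricted instance, and let $U$ be its set of unmatched agents. The votes of $A\cup B$ sum to
\[
-\sum_{y\in(A\cup B)\setminus U}\slack(y,N(y))\ -\sum_{y\in(A\cup B)\cap U}\bigl(1-\pi(H(y))\bigr)\ -\sum_{y\in(B\cup C)\cap U}\pi(y).
\]
If this integer is positive, then $N(b_o)=c_{h_0}$ and all other terms vanish. An unmatched $b\in B$ would then have $\pi(b)=0$ and $\pi(H(b))=1$. Only $b_o$ has these prices, and it is matched. So $N$ is perfect and defeats $H$ in $I$. By Theorem~\ref{thm:back}, $\Phi$ is satisfiable. \qed

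\subsection{One master list}
A single master list already removes the second quantifier.

\begin{proposition}
Suppose that $k=3$, that all lists are complete, and that all agents of $A$ have the same list. One can compute in polynomial time a set of at most $n^2$ matchings that contains every popular matching. Hence the existence problem is in $\coNP$.
\end{proposition}
\begin{proof}
Let the common list be $b_1>\dots>b_n$, and let $M=\{(a_i,b_i,c_i)\}$ be popular. For $i\ne j$, give the arc $i\to j$ the weight of the triple $(a_j,b_i,c_j)$, which is $\mathrm{sgn}(j-i)+\vote_{b_i}(c_j,M)$. A cycle of positive weight would defeat $M$, so no closed walk has positive weight.

Add $2(i-j)/n$ to the weight of each arc $i\to j$. This changes the weight of no closed walk. Put $\delta=(i-j)\bmod n$. The arc now has weight $2\delta/n$ if $b_i$ prefers $c_j$ to $c_i$, and we then call it an \emph{envy arc}. Each step $i\to i+1 \pmod n$ has weight at least $-2/n$.

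Say that an envy arc $i\to j$ \emph{spans} $t$ if $t$ is one of $j,j+1,\dots,i-1 \pmod n$. In that case we can walk from $t+1$ to $t$ using this arc and $\delta-1$ steps, with total weight at least $2/n$. If every $t$ were spanned, these walks would combine into a closed walk of positive weight. So some $t$ is not spanned.

In the order $t+1,\dots,n,1,\dots,t$, every $b_i$ then envies only earlier agents. So the partners of $B$ are those obtained by letting the agents choose one by one in this order. This leaves at most $n$ possibilities, and each of them fixes the numbering of $C$. The triple $(a_j,b_i,c_i)$ has weight $\mathrm{sgn}(j-i)+\vote_{c_i}(a_j,M)$, so the same argument leaves at most $n$ possibilities for the partners of $C$.

A defeating matching for each candidate certifies that no popular matching exists. \qed
\end{proof}

We have not determined whether this case, raised in~\cite{CP22}, is solvable in polynomial time. Nor do we claim an upper bound matching Theorem~\ref{thm:verify}(iii).

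\end{document}
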